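\documentclass[12pt,reqno]{amsart}

\usepackage{times,a4wide,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GDCH}{GDCH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ima}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Septic scrolls and the Franchetta property]{Septic scrolls, K3 surfaces of genus 14 and the Franchetta property}
\author{Claude}
\date{Autonomous unpublished manuscript}

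\begin{document}

\begin{abstract}
O'Grady's generalized Franchetta conjecture predicts that a codimension-2 cycle on the universal K3 surface of genus $g$ restricts on each fiber to a multiple of the Beauville--Voisin class. For $g=14$ it was proved by Fu and Laterveer, using stability conditions on Kuznetsov components, and again by Lu, using the automorphic results of Bergeron and Li. Both proofs rest on the work of Farkas and Verra on septic scrolls in cubic fourfolds. We deduce the theorem from that work by a short argument in classical intersection theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every line bundle on the generic curve of genus $g\geq 3$ is a power of the canonical bundle. This was predicted by Franchetta and follows from work of Harer \cite{Harer}; see \cite{AC}. The present note concerns the corresponding statement for 0-cycles on K3 surfaces.

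\subsection{Franchetta for K3 surfaces}
On a K3 surface, the canonical bundle is replaced by the following class.

\begin{theorem}[Beauville--Voisin \cite{BV}]\label{thm:BV}
All points lying on rational curves in a projective K3 surface $S$ have the same class $\oo_S\in\CH^2(S)$, and $c_2(T_S)=24\,\oo_S$.
\end{theorem}

Write $\pi\colon\mathcal{S}\to\mathcal{F}_g$ for the universal family over the moduli stack of primitively polarized K3 surfaces of degree $2g-2$.

\begin{conjecture}[O'Grady \cite{OG}]\label{conj:GFC}
For every closed point $b$ of $\mathcal{F}_g$,
\[\ima\bigl(\CH^2(\mathcal{S})_\QQ\to\CH^2(S_b)_\QQ\bigr)=\QQ\,\oo_{S_b}.\]
\end{conjecture}

The work closest to this note is the following.
\begin{itemize}
\item Pavic, Shen and Yin \cite{PSY} used Mukai models to settle the cases $g\leq 10$ and $g=12,13,16,18,20$. Projective models found recently settle $g=21$ \cite{Meng} and $g=15$ \cite{Quiver}.
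\item Bergeron and Li \cite{BL} proved a cohomological form of the conjecture by automorphic methods.
\item Fu and Laterveer \cite{FL} obtained the case $g=14$ by means of cubic fourfolds.
\item Lu treated $g=11$ in \cite{Lu11}. In \cite{Lu} he deduced from \cite{BL} that the conjecture holds whenever $g\geq3$ and $\mathcal{S}$ is rationally connected, which includes $g=14$ and $g=22$.
\end{itemize}

Our purpose is to give a simpler proof of the main theorem of \cite{FL}.

\begin{theorem}[{Fu--Laterveer \cite[Theorem 1.4]{FL}}]\label{thm:main}
The case $g=14$ of Conjecture \ref{conj:GFC} is true.
\end{theorem}

\subsection{Franchetta for cubic fourfolds of discriminant 26}
A very general K3 surface $S$ of genus 14 is associated with a cubic fourfold $X$ of discriminant 26, and each point $s\in S$ determines a septic scroll $R_s\subset X$ \cite{Hassett,FV}. Let $\ell_s\in\CH_1(X)$ be the class of a ruling of $R_s$, and let $h$ be the hyperplane class. The proof has three steps.

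\smallskip\noindent
\textbf{Step 1.} The map $\CH_0(S)\to\CH_1(X)$, $s\mapsto\ell_s$, is injective. To see this, we restrict Voisin's identity on the variety of lines of $X$ to the curve of rulings of $R_s$, where it becomes linear in $\ell_s$.

\smallskip\noindent
\textbf{Step 2.} For general $s$, the ideal sheaf of $R_s$ is 3-regular. It follows that a generically defined 1-cycle $\alpha$ on $X$ lies in $\QQ h^3+\QQ\ell_s$.

\smallskip\noindent
\textbf{Step 3.} Let $s$ vary. If $\alpha\notin\QQ h^3$, then all the $\ell_s$ lie in the plane $\QQ h^3+\QQ\alpha$. So $\CH_0(S)$ has dimension at most 2, contrary to Mumford's theorem.

\smallskip
Along the way we recover the case $d=26$ of \cite[Theorem 1.7]{FL}, in the following form.

\begin{theorem}\label{thm:cubic}
Let $B$ be a smooth dense open subset of the variety of cubic forms defining smooth cubic fourfolds of discriminant 26, and let $\mathcal{X}\to B$ be the universal cubic. For every $b\in B$, the image of $\CH^3(\mathcal{X})_\QQ\to\CH^3(X_b)_\QQ$ is $\QQ h^3$.
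\end{theorem}

\begin{remark}[Relation with previous proofs]
Like the two earlier proofs, ours starts from the geometry of Farkas and Verra \cite{FV}.

From Fu and Laterveer we take the plan of passing to the cubic fourfold and restricting to the cubics through one scroll. They link $S$ to $X$ by a relative Fourier--Mukai kernel, built from stability conditions in families \cite{BLMNPS}, and by a theorem of B\"ulles \cite{Buelles} on motives. They quote the equations of the scroll from computations of Russo and Staglian\`o \cite{RS}. They conclude with constant cycle surfaces and Voisin's orbit filtration. Steps 1, 2 and 3 replace these three ingredients in turn.

Lu \cite{Lu} combines \cite{FV} with the theorem of Bergeron--Li, vanishing theorems for the cohomology of arithmetic quotients, mixed Hodge theory, and the results of Bloch--Srinivas and Murre on the Abel--Jacobi map in codimension 2. None of these is needed here, nor is the rationality of $\mathcal{S}$.

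Besides the description of the scrolls (Theorem \ref{thm:FV}) and textbook material, we use only Theorem \ref{thm:BV}, Mumford's theorem, and Voisin's identity \eqref{eq:Voisin}. The last of these comes from a normal bundle computation and holds for every smooth cubic fourfold.
\end{remark}

\subsection*{Scope and limits}
Step 2 depends on the particular scrolls that occur in genus 14. We therefore do not recover Lu's criterion for other genera, nor the comparison of Franchetta properties for other discriminants in \cite[Theorem 1.5]{FL}.

\medskip
Section \ref{sec:general} contains the general facts on generically defined cycles. Section \ref{sec:link} introduces the scrolls and carries out Step 1. Steps 2 and 3 occupy Section \ref{sec:proof}.

\subsection*{Convention}
The ground field is $\C$, and from now on Chow groups have rational coefficients. Cubic fourfolds are smooth. A \emph{very general} point is one outside a countable union of proper closed subsets.

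\section{Generically defined cycles and linear systems}\label{sec:general}

We use the notation of \cite{FL}.

\begin{definition}
Let $\mathcal{Y}\to B$ be a smooth projective morphism to a smooth variety. For $z\in\CH^i(\mathcal{Y})$ and $b\in B$, write $z_b$ for the Gysin restriction of $z$ to the fiber $Y_b$. The classes $z_b$ are called \emph{generically defined}. They form a subspace $\GDCH^i_B(Y_b)\subset\CH^i(Y_b)$.
\end{definition}

\begin{remark}\label{rmk:spread}
The set $\{b\in B\mid z_b=0\}$ is a countable union of closed subsets; see \cite[Sections 1.1.2 and 3.1]{VoisinBook}. So if $z_b=0$ for very general $b$, then $z_b=0$ for all $b$.
\end{remark}

The next statement is a form of the projective bundle argument of \cite{PSY}, with a base locus as in \cite[Proposition 2.4]{FL}.

\begin{proposition}\label{prop:linear}
Let $R\subset\PP^5$ be a surface which is the set-theoretic intersection of the cubics containing it. Let $U$ be an open subset of $V:=H^0(\PP^5,\II_R(3))$ consisting of equations of cubic fourfolds. Then for every $b\in U$,
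\[\GDCH^3_U(X_b)\subset\ima\bigl(\CH_1(R)\to\CH_1(X_b)\bigr).\]
\end{proposition}

\begin{proof}
Put $n=\dim V$ and $\mathcal{Y}=\{(v,x)\in V\times\PP^5\mid v(x)=0\}$. By hypothesis, $\mathcal{Y}\setminus(V\times R)$ is a vector bundle of rank $n-1$ over $\PP^5\setminus R$. Since $[R]$ spans $\CH_2(\PP^5)$, we get
\[\CH_{n+1}\bigl(\mathcal{Y}\setminus(V\times R)\bigr)\simeq\CH_2(\PP^5\setminus R)=0.\]
By the localization sequence, every class in $\CH_{n+1}(\mathcal{Y})$ comes from $\CH_{n+1}(V\times R)$, so it has the form $V\times\beta$ with $\beta\in\CH_1(R)$. Every class in $\CH^3(\mathcal{Y}|_U)$ extends to such a class, and then its restriction to $X_b$ is the image of $\beta$.
\end{proof}

\section{Cubic fourfolds of discriminant 26 and associated K3 surfaces}\label{sec:link}

\subsection{Septic scrolls}\label{subsec:scrolls}
Let $\Sigma=\PP(\OO_{\PP^1}(3)\oplus\OO_{\PP^1}(4))\subset\PP^8$ be the rational normal scroll of degree 7, with hyperplane class $h$ and ruling class $f$. Choose three general pairs of points $p_i,p_i'\in\Sigma$, and a general point $a_i$ on each line $\langle p_i,p'_i\rangle$. The points $a_1,a_2,a_3$ span a plane, and projection from this plane gives a morphism
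\[\nu\colon\Sigma\to R\subset\PP^5.\]
Its image $R$ is a \emph{3-nodal septic scroll}. These surfaces form an irreducible family, whose general member has the following two properties.
\begin{enumerate}[(a)]
\item The map $\nu$ identifies $p_i$ with $p_i'$ and is an embedding away from these six points. At each node $\nu(p_i)$, the two branches are smooth and their tangent planes meet only at the node.
\item The six points lie on distinct rulings. They lie on a unique curve $\Gamma\in|h-f|$, and $\Gamma$ is a smooth rational curve of degree 6.
\end{enumerate}
Property (a) is \cite[Lemma 3.1]{FV}. Property (b) holds because $|h-f|$ embeds $\Sigma$ in $\PP^6$, where six general points of $\Sigma$ span a general hyperplane. The curve $\Gamma$ already appears in \cite[Remark 3.5]{FV}.

\subsection{The associated K3 surface}
A cubic fourfold $X$ has \emph{discriminant 26} if its integral Hodge classes of degree 4 contain a primitive lattice of rank 2 and discriminant 26 containing $h^2$. Such cubics form an irreducible divisor $\mathcal{C}_{26}$ in the moduli space \cite{Hassett}. A general one contains no plane, since the cubics containing a plane form the distinct irreducible divisor $\mathcal{C}_8$. We write $F(X)$ for the variety of lines on $X$ and $\gamma$ for its Pl\"ucker class.

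For a polarized K3 surface $(S,H)$, let $E\subset S^{[2]}$ be the divisor of non-reduced subschemes, of class $2\delta$. It is a $\PP^1$-bundle $\rho\colon E\to S$, with fibers $E_s$. We also write $H$ for the class induced by $H$ on $S^{[2]}$. Then $H\cdot E_s=0$ and $\delta\cdot E_s=-1$.

\begin{theorem}[{Hassett \cite{Hassett}; Farkas--Verra \cite[Theorem 1.2 and Section 2]{FV}}]\label{thm:FV}
There is a birational map $\mathcal{C}_{26}\dashrightarrow\mathcal{F}_{14}$, $X\mapsto(S,H)$, and the following hold.
\begin{enumerate}[(i)]
\item For very general $X$, there is an isomorphism $\varphi\colon S^{[2]}\to F(X)$ with $\varphi^*\gamma=2H-7\delta$. In particular, each $C_s:=\varphi(E_s)$ is a smooth rational curve of degree 7.
\item For very general $X$ and general $s\in S$, the lines parameterized by $C_s$ are the rulings of a 3-nodal septic scroll $R_s\subset X$. The map $(X,s)\mapsto R_s$ dominates the moduli space of such scrolls.
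\item Every cubic fourfold containing a 3-nodal septic scroll $R$ has discriminant 26.
\end{enumerate}
\end{theorem}

Part (iii) is the double point formula: it gives $R^2=25$, and $3\cdot25-7^2=26$ is squarefree.

Let $\mathcal{F}^\circ_{14}\subset\mathcal{F}_{14}$ be the dense open subset where $(S,H)$ has no non-trivial automorphism; it is a smooth variety. Let $B_{26}\subset H^0(\PP^5,\OO(3))$ be the irreducible variety of equations of cubic fourfolds of discriminant 26. On a sufficiently small smooth dense open subset $B\subset B_{26}$, the birational map above induces a dominant morphism $B\to\mathcal{F}^\circ_{14}$. We denote the two resulting families by $\mathcal{X}\to B$ and $\mathcal{S}_B\to B$.

\subsection{Linking the two Chow groups}
Let $X$, $S$ and $\varphi$ be as in Theorem \ref{thm:FV}(i), and put $F=F(X)$. The universal line $P\subset F\times X$ gives maps $P_*\colon\CH_0(F)\to\CH_1(X)$ and $P^*\colon\CH_1(X)\to\CH^2(F)$. As $C_s$ is rational, the lines it parameterizes all have the same class $\ell_s\in\CH_1(X)$. With $j=\varphi|_E\colon E\to F$, the homomorphism
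\begin{equation}\label{eq:Phi}
\Phi\colon\CH_0(S)\to\CH_1(X),\qquad \Phi(z)=\tfrac17\,P_*\bigl(\gamma\cdot j_*\rho^*z\bigr),
\end{equation}
sends the class of a point $s$ to $\ell_s$.

Let $I={}^tP\circ P\in\CH^2(F\times F)$ be the incidence correspondence, and let $c\in\CH^2(F)$ be the second Chern class of the tautological rank-2 bundle. We mark pull-backs from the two factors of $F\times F$ by one and two primes. Voisin \cite[Proposition 3.3]{Voisin} proved that, for any cubic fourfold,
\begin{equation}\label{eq:Voisin}
I^2=2\Delta_F+I\cdot(\gamma'^2+\gamma'\gamma''+\gamma''^2)+\Theta(\gamma',\gamma'',c',c'')\quad\text{in }\CH^4(F\times F),
\end{equation}
where $\Theta$ is a polynomial with rational coefficients. The explicit coefficients are taken from \cite[Section 17]{SV}. What matters below is only that the coefficient of the diagonal $\Delta_F$ is non-zero.

\begin{proposition}\label{prop:injective}
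The map $\Phi$ is injective.
\end{proposition}

\begin{proof}
We restrict \eqref{eq:Voisin} to $C_s\times F$. The Chow ring of this product is $\CH^*(F)[\epsilon]/(\epsilon^2)$, where $\epsilon$ is the class of a point of $C_s\simeq\PP^1$. The constant term of a class is its restriction to $\{\mathrm{pt}\}\times F$, and the coefficient of $\epsilon$ is its push-forward to $F$. Thus
\[I\mapsto P^*\ell_s+\epsilon D,\qquad\gamma'\mapsto7\epsilon,\qquad c'\mapsto0,\qquad\gamma''\mapsto\gamma,\qquad c''\mapsto c,\]
where $D=I_*[C_s]\in\CH^1(F)$. The class $D$ does not depend on $s$, because the curves $C_s$ are algebraically equivalent and $\Pic^0(F)=0$. The coefficient of $\epsilon$ in the restriction of $\Delta_F$ is $[C_s]$. Comparing coefficients of $\epsilon$ in \eqref{eq:Voisin} therefore gives
\begin{equation}\label{eq:linear}
2[C_s]=(2D-7\gamma)\cdot P^*\ell_s+\kappa\quad\text{in }\CH_1(F),
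\end{equation}
where $\kappa$ is a polynomial in $D,\gamma,c$ that does not depend on $s$.

Now let $z=\sum n_i[s_i]$ satisfy $\sum n_i\ell_{s_i}=0$. Taking degrees gives $\sum n_i=0$, so \eqref{eq:linear} yields $\sum n_i[C_{s_i}]=0$. Intersecting with $\gamma$, we obtain $7\sum n_i[\xi_i]=0$ in $\CH_0(S^{[2]})$, where $\xi_i$ is any point of $E_{s_i}$. The universal subscheme induces a map $\CH_0(S^{[2]})\to\CH_0(S)$ sending $[\xi_i]$ to $2[s_i]$. Hence $14z=0$.
\end{proof}

\begin{remark}
Proposition \ref{prop:injective} can also be extracted from the theory of uniruled divisors on $F$; see \cite[Proposition 1.3]{SY}, and compare \cite[Theorem 3.2]{BP}. The idea of applying \eqref{eq:Voisin} to 1-cycles on $F$ is due to Voisin \cite{Voisin} and is developed in \cite{SV}.
\end{remark}

We next check that $\Phi$ preserves generically defined classes.

\begin{lemma}\label{lem:family}
Let $z\in\CH^2(\mathcal{S}_B)$. After shrinking $B$, there is a class $\alpha\in\CH^3(\mathcal{X})$ with $\alpha_b=\Phi(z_b)$ for very general $b\in B$.
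\end{lemma}

\begin{proof}
First, $\Phi$ does not depend on the choice of $\varphi$ when $b$ is very general. Two choices differ by an automorphism $\psi$ of $S^{[2]}$ fixing the class $\gamma=2H-7\delta$. It acts isometrically on $\Pic(S^{[2]})=\ZZ H\oplus\ZZ\delta$, whose Beauville--Bogomolov form is $\operatorname{diag}(26,-2)$. The only non-trivial rational isometry fixing $\gamma$ sends $\delta$ to $\frac{14}{3}\gamma-\delta$, which is not integral. So $\psi^*H=H$. The $E_s$ are exactly the irreducible curves of $H$-degree zero, so $\psi$ permutes them and induces an automorphism of $(S,H)$. That automorphism is trivial, so $\psi(E_s)=E_s$ for all $s$.

The graphs of the isomorphisms $\varphi$ form an open subscheme of a relative Hilbert scheme over $B$. By Theorem \ref{thm:FV}(i), one of its countably many components dominates $B$. So after shrinking $B$, there is a family of such isomorphisms over a finite \'etale cover $B'\to B$. Formula \eqref{eq:Phi}, applied to $z$ relatively over $B'$, defines a class on $\mathcal{X}\times_BB'$. Push it forward to $\mathcal{X}$ and divide by the degree of the cover. By the first paragraph, the resulting class $\alpha$ has the required restrictions.
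\end{proof}

\section{Franchetta for $\mathcal{C}_{26}$ and $\mathcal{F}_{14}$}\label{sec:proof}

To apply Proposition \ref{prop:linear}, we need the scrolls to be cut out by cubics. This fact is recorded in \cite{RS}. Here is a proof by hand.

\begin{lemma}\label{lem:cubics}
Let $R$ be a 3-nodal septic scroll with properties (a) and (b), lying on a cubic fourfold $X$ that contains no plane. Then $\II_R(3)$ is globally generated.
\end{lemma}

\begin{proof}
We first show that $R$ lies on no quadric. Let $\sigma\in H^0(\Sigma,h-f)$ be an equation of $\Gamma$, and let $t_0,t_1$ be a basis of $H^0(\Sigma,f)$. The linear forms $t_0\sigma,t_1\sigma$ on $\PP^8$ vanish at the points $p_i,p'_i$, hence at the $a_i$. So they come from linear forms $x_0,x_1$ on $\PP^5$. The space $\Pi=\{x_0=x_1=0\}\simeq\PP^3$ contains $\nu(\Gamma)$. By (a), this curve is a rational sextic with exactly three nodes, so it has arithmetic genus 3.

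Let $Q$ be a quadratic form vanishing on $R$. As $X$ contains no plane, $X\cap\Pi$ is an integral cubic surface. If $Q|_\Pi\neq0$, then $Q$ cuts on this surface a complete intersection curve of degree 6 and arithmetic genus 4. That curve contains the sextic $\nu(\Gamma)$ and has no embedded points, so it equals $\nu(\Gamma)$, which has genus 3. Hence $Q|_\Pi=0$, that is, $Q=x_0l_0+x_1l_1$ for some linear forms $l_0,l_1$.

On $\Sigma$ we then have $t_0l_0+t_1l_1=0$, so $l_0=t_1\tau$ and $l_1=-t_0\tau$ for some $\tau\in H^0(\Sigma,h-f)$. Thus $t\tau$ comes from a linear form on $\PP^5$ for every $t\in H^0(\Sigma,f)$. Choose $t$ vanishing at $p'_i$ but not at $p_i$. Since $\nu(p_i)=\nu(p'_i)$, we get $\tau(p_i)=0$, and symmetrically $\tau(p'_i)=0$. By (b), $\tau=\lambda\sigma$ for a scalar $\lambda$. So $l_0=\lambda x_1$ and $l_1=-\lambda x_0$, and $Q=0$.

Next, (a) gives exact sequences
\[0\to\OO_R(k)\to\nu_*\OO_\Sigma(kh)\to\bigoplus_{i=1}^3\C_{\nu(p_i)}\to0 .\]
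For $k\geq0$ the middle term has no higher cohomology, so $H^2(\OO_R)=0$. For $k=1$, the map $H^0(\Sigma,kh)\to\C^3$ is evaluation at the independent points $a_1,a_2,a_3$. It is therefore surjective, and $H^1(\OO_R(1))=0$. Multiplying by a linear form that vanishes at no node, we see that it is also surjective for $k=2$. Hence
\[h^0(\OO_R(2))=(7+8+9)-3=21=h^0(\OO_{\PP^5}(2)).\]
As $R$ lies on no quadric, it follows that $H^1(\II_R(2))=0$. Moreover,
\[H^2(\II_R(1))=H^1(\OO_R(1))=0,\qquad H^3(\II_R)=H^2(\OO_R)=0,\]
and $H^4(\II_R(-1))=H^5(\II_R(-2))=0$ because $\dim R=2$. So $\II_R$ is 3-regular in the sense of Castelnuovo--Mumford, and $\II_R(3)$ is globally generated \cite[Theorem 1.8.3]{Lazarsfeld}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
The class $h^3$ is generically defined. Subtracting a multiple of it and using Remark \ref{rmk:spread}, we see that it suffices to prove $\alpha_b\in\QQ h^3$ for $\alpha\in\CH^3(\mathcal{X})$ and $b\in B$ very general. Put $X=X_b$, and let $S$ be the associated K3 surface. By Theorem \ref{thm:FV}(ii), the scroll $R_s$ satisfies (a) and (b) for all $s$ in a dense open subset $S^\circ\subset S$.

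Fix $s\in S^\circ$ and put $V=H^0(\II_{R_s}(3))$. By Theorem \ref{thm:FV}(iii), all smooth members of $V$ lie in $B_{26}$. So $U=V\cap B$ is an open neighborhood of $b$ in $V$, and pulling $\alpha$ back along $U\to B$ shows that $\alpha_b\in\GDCH^3_U(X)$. By Lemma \ref{lem:cubics} and Proposition \ref{prop:linear}, $\alpha_b$ comes from $\CH_1(R_s)$, hence from $\CH_1(\Sigma)=\QQ h\oplus\QQ f$. The image of $f$ in $\CH_1(X)$ is $\ell_s$. The image of $h$ is
\[h\cdot[R_s]=\tfrac13\,\iota^*\iota_*[R_s]=\tfrac73\,h^3,\]
where $\iota\colon X\to\PP^5$ is the inclusion. Therefore
\[\alpha_b\in\QQ h^3+\QQ\ell_s\qquad\text{for every }s\in S^\circ.\]

Suppose that $\alpha_b\notin\QQ h^3$. Then $\ell_s\in\QQ h^3+\QQ\alpha_b$ for every $s\in S^\circ$. The points of $S^\circ$ span $\CH_0(S)$ by the moving lemma, so $\dim_\QQ\CH_0(S)\leq2$ by Proposition \ref{prop:injective}. This contradicts Mumford's theorem (\cite{Mumford}; see also \cite[Chapter 3]{VoisinBook}): for a smooth projective surface with a non-zero holomorphic 2-form, $\CH_0$ is not supported on a proper closed subset.
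\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:BV}, the class $c_2(T_\pi)$ restricts to $24\,\oo_{S_b}$ on every fiber. It thus suffices to show that a class $z\in\CH^2(\mathcal{S})$ of degree zero on the fibers restricts to zero on every fiber.

Pull $z$ back to $\mathcal{S}_B$, and let $b\in B$ be very general. By Lemma \ref{lem:family} and Theorem \ref{thm:cubic}, $\Phi(z_b)$ is a multiple of $h^3$. It has degree zero, so it vanishes, and $z_b=0$ by Proposition \ref{prop:injective}. Since $B\to\mathcal{F}^\circ_{14}$ is dominant, Remark \ref{rmk:spread} shows that $z$ vanishes on all fibers over $\mathcal{F}^\circ_{14}$. This open subset is dense in the smooth stack $\mathcal{F}_{14}$, so the same remark, applied on \'etale charts, gives the vanishing on every fiber.
\end{proof}

\end{document}
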